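\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
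\DeclareMathOperator{\dist}{dist}

\title[Coherent systems in the optimal range]{A Hitchin--Kobayashi correspondence for coherent systems in the optimal range of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orthonormal vortex equations on a coherent system $(E,V)$ over a compact Riemann surface depend on a real parameter $\alpha$. Bradlow and Garc\'ia-Prada solved them on $\alpha$-stable systems for $\alpha>0$. We solve them on $\alpha$-stable systems, in every rank and genus, for all $\alpha>-1-1/\dim V$, and we show that this statement is false for every other $\alpha$. Stability is a slope condition which agrees with Le Potier's for $\alpha>0$, and we prove that it is equivalent to coercivity of the energy. For $\alpha<0$ the energy need not be convex. Convexity is replaced by a sharp non-abelian Moser--Trudinger inequality.
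\end{abstract}

\maketitle

\section{Introduction}

A Hitchin--Kobayashi correspondence decides by an algebraic stability condition whether a holomorphic bundle, possibly with extra structure, has a canonical metric. This paper concerns \emph{coherent systems} $(E,V)$ on a compact Riemann surface $X$. Here $E$ is a holomorphic bundle of rank $r$ and degree $d$, and $V\subset H^0(E)$ is a subspace of dimension $k\ge1$. Le Potier \cite{LeP} and Raghavendra and Vishwanath \cite{RV} defined a notion of stability for these objects, depending on a parameter $\alpha>0$.

The corresponding equations are the \emph{orthonormal vortex equations} of \cite{BDGW}. Fix a K\"ahler form $\omega$ of area one. For a Hermitian metric $H$ on $E$, put
\[
K_H=\frac{i}{2\pi}\Lambda F_H,\qquad B_H=\sum_{i=1}^k\psi_i\otimes\psi_i^*,
\]
where $(\psi_i)$ is any basis of $V$ that is orthonormal for the $L^2$ product of $H$. After eliminating the frame, the equations become
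\begin{equation}\label{eq}
K_H+\alpha B_H=\tau I,\qquad \tau=\frac{d+\alpha k}{r}.
\end{equation}
The known correspondence is as follows.

\begin{thmA}[\cite{BG}, \cite{BDGW}]
Let $\alpha>0$. If $(E,V)$ is $\alpha$-stable, then \eqref{eq} has a smooth solution, unique up to scale. If \eqref{eq} has a solution, then $(E,V)$ is a direct sum of $\alpha$-stable systems.
\end{thmA}

Bradlow, Garc\'ia-Prada and Mundet i Riera \cite{BGM} extended this to compact K\"ahler manifolds, as a case of a general theorem on principal pairs. That theorem, like the universal correspondence of \cite{LT}, concerns equations with a convex energy. For \eqref{eq} convexity is available only when $\alpha\ge0$.

For $\alpha<0$ the vortex term has the opposite sign, and solutions can concentrate at points. The results known to us in this range are in rank one. For $r=k=1$, \eqref{eq} is the mean field equation, which is solvable for $\alpha>-2$ by the Moser--Trudinger inequality; see \cite{Mo}, \cite{KW}, and \cite{O} for a recent treatment of vortices of this sign. Berman \cite{Be} studied a closely related equation for complete adjoint linear systems.

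We determine exactly how far the existence theorem extends. The usual definition of stability is empty for $\alpha<0$, because $(E,0)$ destabilizes. In Definition \ref{def:stab} we impose the slope inequality instead on the $t$-invariant subbundles of $E\otimes\C[t]/(t^n)$, each taken with all the sections from $V\otimes\C[t]/(t^n)$ that it contains. This is equivalent to the usual condition for $\alpha>0$, and it holds for many systems with $\alpha<0$ (Proposition \ref{prop:stab}).

\begin{thmB}
Let $k\ge1$ and $\alpha\in\mathbb R$.
\begin{enumerate}
\item If $\alpha>-1-1/k$, then on every $(X,\omega)$ and in every rank, each $\alpha$-stable or $\alpha$-polystable coherent system with $\dim V=k$ has a smooth solution of \eqref{eq}.
\item If $\alpha\le-1-1/k$, then there is an $\alpha$-stable coherent system with $\dim V=k$ on the round sphere for which \eqref{eq} has no solution.
\end{enumerate}
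\end{thmB}

The solution in (1) minimizes the energy $\M_\alpha$ defined in \eqref{energy}. For $\alpha<0$, both the uniqueness and the converse in Theorem A fail (Remark \ref{rem}). The equivalence that survives is with the growth of the energy, and we determine this growth for every real $\alpha$.

\begin{thmC}
Let $(E,V)$ be a coherent system with $\dim V=k$. If $\alpha\ge-1-1/k$, then
\begin{enumerate}
\item $(E,V)$ is $\alpha$-semistable if and only if $\M_\alpha$ is bounded below;
\item $(E,V)$ is $\alpha$-polystable if and only if $\M_\alpha$ is proper modulo $\Aut(E,V)$;
\item $(E,V)$ is $\alpha$-stable if and only if $\M_\alpha$ is coercive.
\end{enumerate}
If $\alpha<-1-1/k$, then $\M_\alpha$ is unbounded below.
\end{thmC}

The main analytic ingredient is Theorem \ref{thm:MT}. It bounds the logarithm of the Gram determinant of $V$ by $k/(k+1)$ times Donaldson's functional, up to a lower order term. For the complete linear system of $\cO(k-1)$ on $\PP^1$, the inequality with this constant is due to Berman \cite{Be}, following work of Gillet and Soul\'e \cite{GS} and Fang \cite{F}. We prove it for all coherent systems by induction on $k$, removing one section at a time by an elementary modification of $E$. The formula used for this, Lemma \ref{lem:hecke}, is a relative of the insertion formula of bosonization (see \cite{W}).

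The algebraic part follows ideas from Paul's theory of stable pairs \cite{P}. In particular, the use of arcs in place of one-parameter subgroups to test a difference of convex functions is due to Dervan and Reboulet \cite{DR}. Expansions of energies along Fubini--Study metrics like the one in Step 4 appear in \cite{BHJ} and \cite{HK}.

Section 2 contains the definitions and the standard facts we need. Section 3 proves Theorem B(1) and the three equivalences of Theorem C. Section 4 proves that the range is optimal.

\section{Definitions and basic properties}

Throughout, $X$ is connected of genus $g$, and functions are integrated against $\omega$ unless another measure is shown.

\subsection*{Stability}
For $n\ge1$ put $E[n]=E\otimes\C[t]/(t^n)$ and $V[n]=V\otimes\C[t]/(t^n)$.

\begin{definition}
A \emph{test} is a subbundle $S\subset E[n]$, for some $n$, with $tS\subset S$. It is \emph{trivial} if $S=t^jE[n]$ for some $0\le j\le n$. With $V_S=V[n]\cap H^0(S)$, its \emph{weight} is
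\[
w_\alpha(S)=\tau\rk S-\deg S-\alpha\dim V_S .
\]
\end{definition}

Thus $w_\alpha(S)>0$ says that $(S,V_S)$ has smaller $\alpha$-slope than $(E,V)$.

A test defines a degeneration. Let $\mathbb D$ be a disc with coordinate $t$, and let $\bE$ be the pull-back of $E$ to $X\times\mathbb D$, so that $\bE/t^n\bE=E[n]$. Let $\cE_S\subset\bE$ be the preimage of $S$, and let $\cV_S\subset V\otimes\cO_{\mathbb D}$ be the preimage of $V_S$. The module $\cV_S$ is free of rank $k$.

\begin{lemma}\label{lem:test}
The sheaf $\cE_S$ is locally free, and every locally free $\cE$ with $t^n\bE\subset\cE\subset\bE$ comes from a test. The space $\cV_S/t\cV_S$ injects into $H^0(\cE_S|_{t=0})$.
\end{lemma}

\begin{proof}
By the Auslander--Buchsbaum formula, $\cE$ is locally free exactly when $\bE/\cE$ has no nonzero section with finite support. This means that $\cE/t^n\bE$ is a subbundle of $E[n]$.

Suppose that $\phi\in\cV_S$ equals $t\psi$ for a section $\psi$ of $\cE_S$. Then $\phi(0)=0$ in $V$. Hence $\psi\in V\otimes\cO_{\mathbb D}$, and so $\psi\in\cV_S$.
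\end{proof}

We call the coherent system $(\cE_S|_{t=0},\cV_S/t\cV_S)$ the \emph{limit} of $S$.

\begin{definition}\label{def:stab}
The system $(E,V)$ is \emph{$\alpha$-semistable} if $w_\alpha(S)\ge0$ for all tests, and \emph{$\alpha$-stable} if $w_\alpha(S)>0$ for all nontrivial tests. It is \emph{$\alpha$-polystable} if it is $\alpha$-semistable and the limit of every test of weight zero is isomorphic to $(E,V)$.
\end{definition}

A trivial test has weight zero and limit $(E,V)$. Hence stable systems are polystable.

\begin{proposition}\label{prop:stab}
Let $E'$ range over the subbundles with $0\ne E'\ne E$.
\begin{enumerate}
\item For $\alpha\ge0$, $(E,V)$ is $\alpha$-stable if and only if $\deg E'+\alpha\dim(V\cap H^0(E'))<\tau\rk E'$ for all $E'$. For $\alpha>0$ this is the stability condition of Theorem A.
\item For $\alpha\le0$, $(E,V)$ is $\alpha$-stable if $\deg E'<\tau\rk E'$ for all $E'$.
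\item If $E$ is stable and $H^1(E)=0$, then $(E,H^0(E))$ is $\alpha$-stable for $-1<\alpha\le0$.
\end{enumerate}
In particular, systems of rank one are $\alpha$-stable for every $\alpha$.
\end{proposition}

\begin{proof}
The inequality in (1) is the case $n=1$ of the definition, so it is necessary.

Let $S$ be a nontrivial test. If $S$ contains $t^{n-1}E[n]$, dividing by this subbundle lowers $n$ and preserves the weight. So assume that it does not. Let $S_j\subset E$ be the image of $S\cap t^jE[n]$ in $t^jE[n]/t^{j+1}E[n]$. Then $S_0\subset\dots\subset S_{n-1}$, and $S_{n-1}$ is a subbundle different from $0$ and $E$. Rank and degree are additive over the $S_j$, and
\[
0\le\dim V_S\le\sum_j\dim\bigl(V\cap H^0(S_j)\bigr).
\]
Applying the hypotheses to the saturations of the nonzero $S_j$ proves (1) and (2).

For (3), put $Q=E[n]/S$. Then $H^1(Q)=0$, so $nk-\dim V_S\le h^0(Q)=\deg Q+(1-g)\rk Q$. Since $k=d+(1-g)r$, this gives $w_\alpha(S)\ge(1+\alpha)w_0(S)$. The right side is positive by (1).
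\end{proof}

\subsection*{The energy}
Metrics are smooth unless we say otherwise. If $H=H'e^s$, put $\delta(H,H')=(\tr s^2)^{1/2}$. This is the pointwise distance in the space of inner products. Put $d_1(H,H')=\int\delta(H,H')$.

Donaldson's functional is
\[
\D(H,H')=\int_0^1\!\!\int\tr\bigl(H_t^{-1}\dot H_t\,K_{H_t}\bigr)\,dt,
\]
where $H_t$ is any path from $H'$ to $H$. It depends neither on the path nor on $\omega$. For any basis $(\phi_i)$ of $V$, put
\[
\LL_V(H,H')=\log\frac{\det\bigl(\int H(\phi_i,\phi_j)\bigr)}{\det\bigl(\int H'(\phi_i,\phi_j)\bigr)} .
\]
Fix a reference metric $H_0$ and define
\begin{equation}\label{energy}
\M_\alpha(H)=\D(H,H_0)+\alpha\LL_V(H,H_0)-\tau\int\log\det(H_0^{-1}H).
\end{equation}
Changing $H_0$ adds a constant. The first variation is $\int\tr\bigl(H^{-1}\dot H\,(K_H+\alpha B_H-\tau)\bigr)$. So $\M_\alpha$ is scale invariant, and its critical points are the solutions of \eqref{eq}.

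For $u\in\Aut(E,V)$, the difference $\M_\alpha(u^*H)-\M_\alpha(H)$ is independent of $H$ and additive in $u$. It therefore vanishes if $\M_\alpha$ is bounded below.

\begin{definition}
The energy is \emph{coercive} if $\M_\alpha(H)\ge\epsilon\inf_{c\in\mathbb R}d_1(e^cH,H_0)-C$ for some $\epsilon,C>0$. It is \emph{proper modulo $\Aut(E,V)$} if it is bounded below and $\inf_{u\in\Aut(E,V)}d_1(u^*H,H_0)$ is bounded on each sublevel set.
\end{definition}

We use the following standard facts. For (F1)--(F4) see \cite{Do1}, \cite[Ch.~VI]{Ko} and \cite{Si}.

\begin{itemize}
\item[(F1)] If $H=H'e^s$, then $\int\tr(sK_{H'})\le\D(H,H')\le\int\tr(sK_H)$. The difference $\D(H,H')-\int\tr(sK_{H'})$ is the integral of a quadratic form in $\dbar s$ whose coefficients depend smoothly on $s$. In rank one it is $\frac1{8\pi}\|\nabla s\|_{L^2}^2$. In particular $\D$ extends continuously to metrics of class $C^0\cap W^{1,2}$.

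\item[(F2)] For a subbundle $S$ with quotient $Q$,
\[
\D(H,H')=\D(H_S,H'_S)+\D(H_Q,H'_Q)+\|\beta_H\|^2-\|\beta_{H'}\|^2,
\]
where $\|\beta\|$ is the suitably normalized $L^2$ norm of the second fundamental form.

\item[(F3)] One has $\Delta\log\tr(H'^{-1}H)\ge-C(|K_H|+|K_{H'}|)$. Since Green's function is in $L^2$, it follows that
\[
\sup\delta(H,H')\le C\bigl(1+d_1(H,H')+\|K_H\|_{L^2}+\|K_{H'}\|_{L^2}\bigr).
\]

\item[(F4)] The flow $H^{-1}\dot H=\tau-K_H$ exists for all time, and $|K_H-\tau|$ is a subsolution of the heat equation along it. Hence $\sup|K_{H(1)}-\tau|$ and $d_1(H(1),H(0))$ are at most $C\|K_{H(0)}-\tau\|_{L^1}$.

\item[(F5)] A smooth metric over the boundary of a closed coordinate disc extends to a flat metric on the disc, smooth up to the boundary \cite{Do2}. A flat metric on a disc has a unitary holomorphic frame.

\item[(F6)] If $K_H$ is bounded in $L^p$, with $2\le p<\infty$, then the Chern connections are bounded in $W^{1,p}$ in suitable unitary gauges \cite{U}. In these gauges, elliptic estimates give interior $W^{2,p}$ bounds for local holomorphic sections of bounded norm.

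\item[(F7)] Let $A$ be a Hermitian line bundle with $H^1(E\otimes A)=0$, and let $\eta$ be the Chern form $c_1(A)+\frac12c_1(TX)$. Let $\det'_H$ be the regularized determinant of $\dbar^*\dbar$ on $E\otimes A$. The anomaly formula \cite{Q}, \cite{BGS} states that
\[
\D(H,H_0)=\LL_{H^0(E\otimes A)}(H,H_0)-\int_X\log\det(H_0^{-1}H)\,\eta-\log\frac{\det'_H}{\det'_{H_0}} .
\]
Moreover, $\log\det'$ is continuous in smooth families of Hermitian holomorphic bundles with $H^1=0$.
\end{itemize}

By translating and dilating the charts of a finite atlas, choose for each $x\in X$ a coordinate $z_x$ centred at $x$. We arrange that it is defined on $\{|z_x|\le4\}$ and that $|dz_x|_\omega(x)$ is independent of $x$. Write $U(x,\rho)=\{|z_x|<\rho\}$. Call $H$ \emph{$\kappa$-bounded} if $|K_H|\le\kappa$ everywhere.

\begin{lemma}\label{lem:ref}
Let $H_0$ be $\kappa$-bounded and let $x\in X$. There is a $C$-bounded metric $H_0^\flat$ which is flat on $U(x,1)$ and satisfies $\delta(H_0^\flat,H_0)\le C$. For every $\phi\in H^0(E)$ and every metric $H$,
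\begin{equation}\label{mean}
\sup|\phi|^2_{H_0}\le C\int_{X\setminus U(x,1)}|\phi|_{H_0}^2,
\qquad
\|\phi\|_H^2\ge e^{-Cd_1(H,H_0)}\|\phi\|_{H_0}^2 .
\end{equation}
Here $C$ depends only on $X,\omega,r,\kappa$.
\end{lemma}

\begin{proof}
Take the flat metric on $U(x,4)$ with the boundary values of $H_0$, and let $h$ be the matrix of $H_0$ in a unitary holomorphic frame for it. By (F3) and the maximum principle, $h$ and $h^{-1}$ are bounded. On $U(x,3)$, $dh$ is bounded by (F6), and then $\partial\dbar h$ is bounded because the curvature is. Interpolating between $I$ and $h$ with a fixed cut-off function gives $H_0^\flat$.

The first inequality follows from the mean value inequality and the maximum principle in such frames. The second follows from the first and Jensen's inequality for the measure $|\phi|_{H_0}^2\omega/\|\phi\|_{H_0}^2$.
\end{proof}

By (F1), replacing $H_0$ by $H_0^\flat$ changes $\D(H,H_0)$ by a bounded amount. The same is clear for $\LL_V(H,H_0)$ and $d_1(H,H_0)$.

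\section{The main result}

The proof has four steps:
\begin{enumerate}
\item we bound $\LL_V$ in terms of $\D$, with the sharp constant;
\item we deduce that a proper energy has a smooth minimizer;
\item we show that the growth of the energy is decided by metrics of bounded curvature;
\item we compute the growth on those metrics in terms of weights of tests.
\end{enumerate}

\subsection*{Step 1: A sharp inequality}

Let $x\in X$ and $0\ne\xi\in E_x^*$. The \emph{elementary modification} $E'\subset E$ is the bundle whose local sections are those $\phi$ with $\xi(\phi(x))=0$.

Fix a smooth positive radial function $a$ on $\C$, with $a(w)=1$ for $|w|\le\frac12$ and $a(w)=|w|^2$ for $|w|\ge\frac34$. Suppose that $H$ is flat on $U(x,\rho)$, where $\rho\le1$. Choose there a unitary holomorphic frame $e_1,\dots,e_r$ with $\xi(e_j)=0$ for $j\ge2$, and put $w=z_x/\rho$. Define a metric $H^{(\rho)}$ on $E'$ as follows. Outside $U(x,\rho)$ it equals $H$. Inside, it has the matrix $\operatorname{diag}(a(w),1,\dots,1)$ in the frame $(we_1,e_2,\dots,e_r)$ of $E'$.

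This metric is smooth, and it is flat on $U(x,\rho/2)$. Identifying $E'$ with $E$ away from $x$, we have $d_1(H^{(\rho)},H)\le C$. If $H$ is $\kappa$-bounded and $\rho=1$, then $H^{(1)}$ is $(\kappa+C)$-bounded.

\begin{lemma}\label{lem:hecke}
If $H_i$ is flat on $U(x,\rho_i)$ for $i=0,1$, then
\[
\D\bigl(H_1^{(\rho_1)},H_0^{(\rho_0)}\bigr)=\D(H_1,H_0)-\log\frac{|\xi|^2_{H_0}}{|\xi|^2_{H_1}}-\log\frac{\rho_1}{\rho_0}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\rho_0=\rho_1=\rho$. The two frames can be joined by a path of holomorphic frames $e(t)$ with $\xi(e_j(t))=0$ for $j\ge2$. Indeed, the transition matrix can be contracted to its value at $x$, and the stabilizer of a hyperplane in $\GL_r$ is connected. Using a cut-off function, join $H_0$ to $H_1$ by metrics $H_t$ for which $e(t)$ is unitary on $U(x,4\rho/5)$.

Outside $U(x,3\rho/4)$, the integrands defining $\D$ along $H_t$ and along $H_t^{(\rho)}$ agree. Inside, $K_{H_t}=0$, while $K_{H_t^{(\rho)}}\,\omega$ is $\nu$ times the projection onto $e_1$, where
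\[
\nu=-\frac{i}{2\pi}\partial\dbar\log a(w)
\]
is a radial form of total mass $-1$. Let $b$ be the $e_1$-component of $\dot e_1$, a holomorphic function. The $H_t^{(\rho)}$-norm of $we_1(t)$ does not depend on $t$. So the first diagonal entry of $(H_t^{(\rho)})^{-1}\dot H_t^{(\rho)}$ is $-2\operatorname{Re}b$. By the mean value property,
\[
\frac d{dt}\Bigl[\D\bigl(H_t^{(\rho)},H_0^{(\rho)}\bigr)-\D(H_t,H_0)\Bigr]
=2\operatorname{Re}b(x)=\frac d{dt}\log|\xi(e_1(t))|^2 .
\]
Since $|\xi(e_1(t))|=|\xi|_{H_t}$, this proves the formula for equal radii.

Now fix $H$ and vary $\sigma=\log\rho^2$. Write $\log a(w)=f(\log|w|^2)$, so that $f'$ goes from $0$ at $-\infty$ to $1$ at $+\infty$. The logarithm of the squared norm of $z_xe_1$ is $\sigma+f(\log|z_x|^2-\sigma)$. Hence the derivative of $\D$ with respect to $\sigma$ is $-\int_{\mathbb R}(1-f')f''=-\frac12$. This accounts for the last term.
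\end{proof}

In the rest of Step 1, $H_0$ is any $\kappa$-bounded metric on any bundle of rank $r$. Constants depend only on $X,\omega,r,\kappa$ and the integer, $p$ or $k$, in the statement. We write
\[
P\preceq P'\quad\text{for}\quad P\le P'+C\bigl(1+d_1(H,H_0)\bigr).
\]

\begin{lemma}\label{lem:point}
Let $H$ be flat on $U(x,\rho)$, with $\rho\le1$, and let $e^\ell$ be the largest eigenvalue of $H_0^{-1}H$ at $x$. Then for every integer $p\ge0$,
\[
p\,\ell+p^2\log\rho\preceq\D(H,H_0).
\]
\end{lemma}

\begin{proof}
The case $p=0$ is (F1). We use induction on $p$, for all bundles and all $\kappa$ at once. By Lemma \ref{lem:ref} we may assume that $H_0$ is flat on $U(x,1)$. Choose $\xi$ with $|\xi|^2_{H_0}=e^\ell|\xi|_H^2$, and put $H'=H^{(\rho)}$ and $H_0'=H_0^{(1)}$.

Let $e$ be a local holomorphic section of $E$ with $\xi(e(x))=1$. The value $v\in E'_x$ of $z_xe$ does not depend on the choice of $e$. It satisfies
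\[
|v|^2_{H'}=\rho^2/|\xi|^2_H,\qquad |v|^2_{H_0'}=1/|\xi|^2_{H_0}.
\]
So the largest eigenvalue of $H_0'^{-1}H'$ at $x$ is at least $\rho^2e^\ell$. The inductive hypothesis and Lemma \ref{lem:hecke} give
\[
(p-1)(\ell+2\log\rho)+(p-1)^2\log\rho\preceq\D(H',H_0')=\D(H,H_0)-\ell-\log\rho .
\]
This rearranges to the assertion.
\end{proof}

The next lemma makes an arbitrary metric flat on a small disc.

\begin{lemma}\label{lem:flat}
Let $H$ be any metric, $x\in X$ and $\rho\le\frac16$. There are a number $\gamma\ge0$ and a metric $\tilde H$, flat on $U(x,3\rho)$ and equal to $H$ outside $U(x,6\rho)$, such that
\[
|\D(H,\tilde H)-\gamma|\le1,\qquad
\int_{U(x,\rho)}\tr(\tilde H^{-1}H)\le C\rho^2e^{\gamma/2},\qquad
d_1(\tilde H,H_0)\preceq0 .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, choose $R\in[4\rho,5\rho]$ with
\[
R\int_{|z_x|=R}\delta(H,H_0)\,|dz_x|\le Cd_1(H,H_0).
\]
Put $U=U(x,R)$. Let $\hat H$ be the Lipschitz metric which is flat on $U$ and equals $H$ outside $U$, and put $\gamma=\D(H,\hat H)$.

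By (F3), the functions $f_\pm=\max\bigl(0,\log\tr\,((H_0^{-1}\hat H)^{\pm1})\bigr)$ satisfy $\Delta f_\pm\ge-C$ in $U$. So their Euclidean means over $U$ exceed their means over $\partial U$ by at most $C$. We also have
\[
\delta(\hat H,H_0)\le\sqrt r\,(f_++f_-),\qquad f_\pm\le\delta(\hat H,H_0)+\log r .
\]
By the choice of $R$, it follows that $d_1(\hat H,H_0)\preceq0$.

Let $(e_i)$ be a unitary holomorphic frame for $\hat H$ on $U$. The functions $u_i=\log|e_i|_H^2$ vanish on $\partial U$. We claim that
\begin{equation}\label{dir}
\gamma\ge\frac1{8\pi}\|\nabla u_i\|^2_{L^2(U)} .
\end{equation}
The endomorphism $\log(\hat H^{-1}H)$ is smooth on $\overline U$ and vanishes on $\partial U$. Cutting it off near $\partial U$ approximates it in $C^0\cap W^{1,2}$, so we may assume that it has compact support in $U$. Then $\gamma$ is given by an integral over $U$. It can therefore be computed on the trivial bundle over $\PP^1$, by extending both metrics by the identity matrix in the frame $(e_i)$. Apply (F2) to the subbundle spanned by $e_i$. The second fundamental form of the flat metric vanishes, and the term from the quotient is nonnegative by (F1). This proves \eqref{dir}.

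Moser's inequality on a disc \cite{Mo} now gives
\[
\int_Ue^{u_i}\le CR^2\exp\Bigl(\frac1{16\pi}\|\nabla u_i\|_{L^2(U)}^2\Bigr)\le C\rho^2e^{\gamma/2}.
\]
Sum over $i$, and take for $\tilde H$ a sufficiently close smoothing of $\hat H$ near $\partial U$.
\end{proof}

\begin{theorem}\label{thm:MT}
There is a constant $C=C(X,\omega,r,k,\kappa)$ with the following property. For every coherent system $(E,V)$ with $\rk E=r$ and $\dim V=k$, every $\kappa$-bounded metric $H_0$ and every metric $H$,
\[
\LL_V(H,H_0)\le\frac k{k+1}\,\D(H,H_0)+C\bigl(1+d_1(H,H_0)\bigr).
\]
\end{theorem}

\begin{proof}
We use induction on $k$, for all bundles and all $\kappa$ at once. For $k=0$ we have $\LL_V=0$ and there is nothing to prove.

\emph{Choice of a disc.} Fix $\rho_*\le\frac16$ and an integer $N$, depending only on $(X,\omega)$, with these properties:
\begin{itemize}
\item $X$ is covered by $N$ discs $U(y,\rho_*)$;
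\item for $\rho\le\rho_*$, each $U(x,6\rho)$ is covered by $N$ discs $U(y,\rho)$;
\item for $\rho\le\rho_*$ and $y\in\overline{U(x,\rho)}$, we have $U(y,\rho)\subset U(x,3\rho)$.
\end{itemize}
The function $m(\rho)=\sup_x\int_{U(x,\rho)}\tr B_H$ is continuous, with $m(0)=0$ and $m(\rho_*)\ge1/N$. Choose $\rho\le\rho_*$ with $m(\rho)=1/(2N)$. Then for some $x$,
\begin{equation}\label{mass}
\int_{U(x,\rho)}\tr B_H\ge\frac1{4N},\qquad\int_{U(x,6\rho)}\tr B_H\le\frac12 .
\end{equation}
Let $\tilde H$ and $\gamma$ be given by Lemma \ref{lem:flat}.

\emph{Removal of one section.} Let $(\psi_i)$ be an $H$-orthonormal basis of $V$. Pointwise, $\tr B_H\le\tr(\tilde H^{-1}H)\sum|\psi_i|^2_{\tilde H}$. By \eqref{mass} and Lemma \ref{lem:flat}, there are therefore $y\in\overline{U(x,\rho)}$ and $0\ne\xi\in E_y^*$ with
\begin{equation}\label{peak}
\sum_i|\xi(\psi_i(y))|^2\ge C^{-1}\rho^{-2}e^{-\gamma/2}\,|\xi|^2_{\tilde H}.
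\end{equation}
By Lemma \ref{lem:ref} we may now assume that $H_0$ is flat on $U(y,1)$. Let $E'$ be the elementary modification at $(y,\xi)$, and put
\[
V'=V\cap H^0(E'),\qquad H'=\tilde H^{(\rho)},\qquad H_0'=H_0^{(1)},\qquad
\lambda=\log\frac{|\xi|^2_{H_0}}{|\xi|^2_{\tilde H}} .
\]
Then $\dim V'=k-1$, the metric $H_0'$ is $C$-bounded, and $d_1(H',H_0')\preceq0$.

Choose $\phi\in V$ with $\xi(\phi(y))=1$. The Gram determinant of $\phi$ together with a basis of $V'$ is the Gram determinant of that basis times the squared $L^2$ distance from $\phi$ to $V'$. The left side of \eqref{peak} equals $\dist_H(\phi,V')^{-2}$. On the other hand, \eqref{mean} gives $\dist_{H_0}(\phi,V')^{-2}\le C|\xi|_{H_0}^2$.

For $\psi\in V'$ we have $|\psi|_H^2\le\|\psi\|_H^2\tr B_H$. Since $H'=H$ outside $U(x,6\rho)$, \eqref{mass} gives $\|\psi\|^2_H\le2\|\psi\|^2_{H'}$. Since $H_0'=H_0$ outside $U(y,1)$, \eqref{mean} applied to $H_0'$ gives $\|\psi\|^2_{H_0'}\le C\|\psi\|^2_{H_0}$. Altogether,
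\begin{equation}\label{step}
\LL_V(H,H_0)\le\LL_{V'}(H',H_0')+\lambda+2\log\rho+\frac\gamma2+C .
\end{equation}

\emph{The induction.} Write $\tilde\D=\D(\tilde H,H_0)$. The inductive hypothesis and Lemma \ref{lem:hecke} give
\[
k\,\LL_{V'}(H',H_0')\preceq(k-1)(\tilde\D-\lambda-\log\rho).
\]
Substituting this in \eqref{step}, we obtain
\[
k(k+1)\Bigl(\LL_V(H,H_0)-\frac\gamma2\Bigr)\preceq(k^2-1)\tilde\D+(k+1)\lambda+(k+1)^2\log\rho .
\]
The number $e^\lambda$ is at most the largest eigenvalue of $H_0^{-1}\tilde H$ at $y$. By Lemma \ref{lem:point} with $p=k+1$, the right side is therefore $\preceq k^2\tilde\D$. Since $\gamma\ge0$ and $\frac12\le\frac k{k+1}$, we conclude that
\[
\LL_V(H,H_0)\preceq\frac k{k+1}(\tilde\D+\gamma)\preceq\frac k{k+1}\D(H,H_0).\qedhere
\]
\end{proof}

From now on $(E,V)$ and $H_0$ are fixed, and $\alpha\ge-1-1/k$. Put $\theta=\min\bigl(1,1+\frac{\alpha k}{k+1}\bigr)\ge0$. For every $\kappa$-bounded $H'$ and every $H$,
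\begin{equation}\label{lower}
\M_\alpha(H)-\M_\alpha(H')\ \ge\ \theta\,\D(H,H')-C\bigl(1+d_1(H,H')\bigr)\ \ge\ -C'\bigl(1+d_1(H,H')\bigr).
\end{equation}
The first inequality follows from Theorem \ref{thm:MT} if $\alpha<0$, and from \eqref{mean} if $\alpha\ge0$. The second follows from (F1). The constants depend on $H'$ only through $\kappa$, and they are uniform for bounded $\alpha$.

\subsection*{Step 2: Existence of minimizers}

We include a penalty term, for use in Step 3. For a metric $H_1$ and a number $c\ge0$, put
\[
\mathcal F(H)=\M_\alpha(H)+c\int\sqrt{1+\delta(H,H_1)^2}.
\]
Its gradient is $K_H-\tau+\alpha B_H+P_H$, where $P_H=cs/\sqrt{1+\tr s^2}$ and $H=H_1e^s$. Note that $|P_H|\le c$.

\begin{proposition}\label{prop:min}
Let $\alpha>-1-1/k$. Suppose either that $c=0$ and $\M_\alpha$ is proper modulo $\Aut(E,V)$, or that $\mathcal F(H)-d_1(H,H_0)$ is bounded below. Then $\mathcal F$ attains its infimum at a smooth metric.
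\end{proposition}

\begin{proof}
Let $\Sigma=\{\mathcal F<\inf\mathcal F+1\}$. Every $H\in\Sigma$ satisfies $d_1(H,H_0)\le C$, in the first case after applying an automorphism. Since $\theta>0$, \eqref{lower} then gives $\D(H,H_0)\le C$.

We claim that $\|B_H\|_{L^2}$ is bounded on $\Sigma$. This norm is unchanged by automorphisms. Choose finitely many line subbundles $L_j\subset E$ which together span every fibre, and write $H=e^{u_j}H_0$ on $L_j$. By (F1) and (F2), the bounds on $\D$ and $d_1$ bound $u_j$ in $W^{1,2}$. By Trudinger's inequality, $e^{u_j}$ is bounded in $L^2$. By \eqref{mean}, an $H$-orthonormal basis of $V$ is uniformly bounded with respect to $H_0$. Hence
\[
|B_H|\le\tr B_H\le C\tr(H_0^{-1}H)\le C\sum_je^{u_j},
\]
which proves the claim.

Start the flow (F4) at any point of $\Sigma$, and put $J=\|K_H-\tau\|_{L^2}$. While the flow remains in $\Sigma$, the claim gives
\[
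\frac{d\mathcal F}{dt}\le-J^2+C_1J
\]
with a fixed constant $C_1$. So as long as $J\ge C_1+1$, we have $d\mathcal F/dt\le-1$ and the flow stays in $\Sigma$. Since $\mathcal F$ is bounded below, the flow reaches a metric with $J\le C_1+1$ without increasing $\mathcal F$.

Thus there is a minimizing sequence $H_j$ for which $\|K_{H_j}\|_{L^2}$ and $d_1(H_j,H_0)$ are bounded. By (F3), the $H_j$ are uniformly equivalent to $H_0$. By (F6), their matrices in fixed holomorphic frames are bounded in $W^{2,2}$. A subsequence converges in $C^0\cap W^{1,2}$ to a metric $H$ of class $W^{2,2}$, which minimizes $\mathcal F$ by continuity. Hence
\[
K_H-\tau+\alpha B_H+P_H=0 .
\]
In a holomorphic frame, this equation expresses $H_{z\bar z}$ as a quadratic term in $dH$ plus a smooth function of $z$ and $H$. Since $dH\in L^p$ for all $p<\infty$, elliptic regularity shows that $H$ is smooth.
\end{proof}

\subsection*{Step 3: Reduction to bounded curvature}

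\begin{proposition}\label{prop:red}
Let $\alpha\ge-1-1/k$. There are constants $\kappa$ and $C$ such that for every metric $H_1$ there is a $\kappa$-bounded metric $H_2$ with
\[
\M_\alpha(H_2)+d_1(H_2,H_1)\le\M_\alpha(H_1)+C .
\]
\end{proposition}

\begin{proof}
Suppose first that $\alpha>-1-1/k$. Take $c=C'+1$, where $C'$ is the constant in \eqref{lower} for $H'=H_0$. Then
\begin{equation}\label{pen}
\mathcal F(H)\ge d_1(H,H_0)-C'-c\,d_1(H_1,H_0).
\end{equation}
By Proposition \ref{prop:min}, $\mathcal F$ has a smooth minimizer $H$. Comparison with $H_1$ gives
\[
\M_\alpha(H)+d_1(H,H_1)\le\M_\alpha(H_1)+c .
\]
Since $B_H\ge0$ and $\int\tr B_H=k$, the Euler--Lagrange equation gives $\|K_H-\tau\|_{L^1}\le|\alpha|k+c$. This bound is independent of $H_1$.

Let $H_2$ be obtained from $H$ by running the flow (F4) for unit time. Then $H_2$ is $\kappa$-bounded and $d_1(H_2,H)\le C$. By \eqref{lower} with $H'=H_2$, we have $\M_\alpha(H_2)\le\M_\alpha(H)+C$. This proves the assertion.

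The constants $\kappa$ and $C$ remain bounded as $\alpha$ decreases to $\alpha_*=-1-1/k$. For fixed $H_1$, \eqref{pen} and (F3) show that the metrics $H_2$ remain uniformly equivalent to $H_0$. Hence $\M_\alpha(H_i)-\M_{\alpha_*}(H_i)\to0$ for $i=1,2$. Taking $\alpha$ close enough to $\alpha_*$ proves the assertion at $\alpha_*$.
\end{proof}

\subsection*{Step 4: Weights and the growth of the energy}

\begin{lemma}\label{lem:slope}
Let $S$ be a test. Choose a smooth metric on $\cE_S$, and for $t\ne0$ let $H_t$ be its restriction to $X\times\{t\}$, regarded as a metric on $E$. Put $T=\log|t|^{-2}$. As $t\to0$,
\[
\M_\alpha(H_t)=w_\alpha(S)\,T+O(1).
\]
If $S$ is nontrivial, then $\inf_cd_1(e^cH_t,H_0)\ge\epsilon T-C$ for some $\epsilon>0$.
\end{lemma}

\begin{proof}
Put $Q=E[n]/S$. The determinant of $\cE_S\to\bE$ is $t^{\rk Q}$ times a nowhere vanishing section. So, uniformly on $X$,
\[
\log\det(H_0^{-1}H_t)=(\rk Q)\,T+O(1).
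\]
By Lemma \ref{lem:test}, the $H_t$-Gram determinant of a basis of $\cV_S$ is bounded above and away from zero. The colength of $\cV_S$ in $V\otimes\cO_{\mathbb D}$ is $nk-\dim V_S$. Hence
\begin{equation}\label{Lslope}
\LL_V(H_t,H_0)=(nk-\dim V_S)\,T+O(1).
\end{equation}

Choose $A$ so positive that $H^1$ vanishes on all fibres of $\cE_S\otimes A$. Then $H^1(Q\otimes A)=0$, and $H^0(E\otimes A)\otimes\cO_{\mathbb D}\to H^0(Q\otimes A)$ is surjective. Apply \eqref{Lslope} to the system $(E\otimes A,H^0(E\otimes A))$ and the test $S\otimes A$. The coefficient of $T$ is then $\chi(Q\otimes A)$. Since $\int_X\eta=\deg A+1-g$, (F7) and Riemann--Roch give
\[
\D(H_t,H_0)=(\deg Q)\,T+O(1).
\]
The coefficient of $T$ in $\M_\alpha(H_t)$ is therefore $\deg Q+\alpha(nk-\dim V_S)-\tau\rk Q=w_\alpha(S)$.

Near a general point of $X\times\{0\}$, the inclusion $\cE_S\to\bE$ is $\operatorname{diag}(t^{n_1},\dots,t^{n_r})$ in suitable frames. There the logarithms of the eigenvalues of $H_0^{-1}H_t$ are $n_iT+O(1)$. This proves the last assertion unless all the $n_i$ equal some $j$. In that case the locally free sheaves $\cE_S$ and $t^j\bE$ agree in codimension one. Hence they are equal, and $S$ is trivial.
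\end{proof}

Next we place all metrics of bounded curvature near a single algebraic family. Fix $\kappa$ as in Proposition \ref{prop:red}. Fix a Hermitian line bundle $A$ with $\deg A>\kappa+2g$, and a nonzero section $\sigma\in H^0(A)$.

If a bundle has a $\kappa$-bounded metric, then by the Chern--Weil formula all its quotient bundles have slope at least $-\kappa$. So its tensor product with $A$ is globally generated and has $H^1=0$.

Put $N=h^0(E\otimes A)$. Let $\cQ$ be the universal bundle, with its standard metric, on the Grassmannian of $r$-dimensional quotients of $\C^N$. Let $Z$ be the quasi-projective variety of maps $f$ from $X$ to this Grassmannian, of degree $\deg(E\otimes A)$, for which $\C^N\to H^0(f^*\cQ)$ is bijective. Such maps have $H^1(f^*\cQ)=0$.

Let $G\cong\GL_N$ be the variety of isomorphisms $q:\C^N\to H^0(E\otimes A)$. Each $q$ gives a point $f_q\in Z$ and an isomorphism $E\cong f_q^*\cQ\otimes A^{-1}$, hence a metric $H_q$ on $E$.

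\begin{lemma}\label{lem:FS}
There are a compact set $Z_\kappa\subset Z$ and a constant $C$ such that for every $\kappa$-bounded $H$ there is a $q\in G$ with $f_q\in Z_\kappa$ and
\[
\sup\delta(H,H_q)+|\M_\alpha(H)-\M_\alpha(H_q)|\le C .
\]
\end{lemma}

\begin{proof}
Let $q$ be given by an $L^2$-orthonormal basis for $H$. Take any sequence of $\kappa$-bounded metrics, and fix $p>2$. By (F6), after passing to a subsequence and to unitary gauges, the connections converge weakly in $W^{1,p}$. The limit has curvature bounded by $\kappa$ and defines a holomorphic bundle $E_\infty$. So $E_\infty\otimes A$ is globally generated and has $h^0=N$.

By elliptic estimates, a subsequence of the bases converges in $C^1$ to an orthonormal basis of $H^0(E_\infty\otimes A)$. Since the limit basis generates every fibre, the maps $f_q$ converge in $Z$ and $\delta(H,H_q)$ stays bounded. This gives $Z_\kappa$ and the bound on $\delta$.

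The curvature of $H_q$ is bounded for $f_q\in Z_\kappa$, so the bound on $\M_\alpha$ follows from (F1).
\end{proof}

Consider the map
\[
\Phi:G\to Z\times\Gr(k,\C^N),\qquad\Phi(q)=\bigl(f_q,\;q^{-1}(\sigma V)\bigr).
\]
Its image is one orbit of $\GL_N$, and its fibres are the orbits of $\Aut(E,V)$.

Let $\overline Z$ be a projective closure of $Z$. By Hironaka's theorem, $G$ has a smooth projective compactification with simple normal crossing boundary on which $\Phi$ extends to a morphism into $\overline Z\times\Gr(k,\C^N)$. Let $Y$ be the open subset lying over $Z$. Then $Y\to Z$ is proper, so the preimage $Y_\kappa$ of $Z_\kappa$ is compact.

Pulling back $\cQ$ and twisting by $A^{-1}$ gives a Hermitian bundle $\cE$ on $X\times Y$. There is a rational map $\iota$ from the pull-back of $E$ to $\cE$. It is an isomorphism over $G$, where it induces the metrics $H_q$.

\begin{lemma}\label{lem:exp}
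Let $y\in Y$, and choose coordinates centred at $y$ in which $Y\setminus G=\{y_1\cdots y_p=0\}$. Put $T_i=\log|y_i|^{-2}$. There are tests $S_1,\dots,S_p$ such that, for $q\in G$ near $y$,
\begin{gather}
\M_\alpha(H_q)=\sum_iw_\alpha(S_i)\,T_i+O(1),\label{exp1}\\
\inf_cd_1(e^cH_q,H_0)\le C+C\sum_{S_i\ \mathrm{nontrivial}}T_i .\label{exp2}
\end{gather}
\end{lemma}

\begin{proof}
Each of the following three functions is, up to $O(1)$, a linear combination of the $T_i$ with constant coefficients.
\begin{itemize}
\item The function $\log\det(H_0^{-1}H_q)$. Indeed, the divisor of $\det\iota$ is a combination of the divisors $X\times\{y_i=0\}$.
\item The function $\LL_{H^0(E\otimes A)}(H_q,H_0)$. It equals $-\log|\det q|^2+O(1)$, because the $L^2$ product on $\C^N=H^0(f^*\cQ)$ is continuous in $f\in Z$. The rational function $\det q$ has no zeros or poles on $G$.
\item The function $\LL_V(H_q,H_0)$. By the maximum principle near the zeros of $\sigma$, multiplication by $\sigma$ changes the $L^2$ norms of holomorphic sections by factors bounded above and below. So for a basis $(\phi_i)$ of $V$, the function equals
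\[
\log|q^{-1}\sigma\phi_1\wedge\dots\wedge q^{-1}\sigma\phi_k|^2+O(1).
\]
Since $\Phi$ extends to $Y$, this vector is a Laurent monomial in the $y_i$ times a nowhere vanishing holomorphic vector.
\end{itemize}
By (F7), it follows that $\M_\alpha(H_q)=\sum w_iT_i+O(1)$ for some real numbers $w_i$.

Let $a_i,b_i\in\mathbb Z$ be the pole orders of $\iota$ and $\iota^{-1}$ along $X\times\{y_i=0\}$. Then $a_i+b_i\ge0$, and
\begin{equation}\label{poles}
C^{-1}e^{-\sum b_iT_i}H_0\le H_q\le Ce^{\sum a_iT_i}H_0 .
\end{equation}
Restrict to a disc with coordinate $t=y_i$, on which the other coordinates take general fixed values. On this disc, $t^{b_i}\iota^{-1}$ embeds $\cE$ in $\bE$, with image containing $t^{a_i+b_i}\bE$. By Lemma \ref{lem:test} it comes from a test $S_i$. Lemma \ref{lem:slope} and scale invariance give $w_i=w_\alpha(S_i)$, which proves \eqref{exp1}.

On a general disc the pole orders are still $a_i$ and $b_i$. So if $S_i$ is trivial, then $a_i+b_i=0$. Now \eqref{exp2} follows from \eqref{poles}.
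\end{proof}

\begin{proof}[Proof of the equivalences in Theorem C]
By Lemma \ref{lem:slope}, a lower bound for $\M_\alpha$ implies semistability, and coercivity implies stability.

Suppose that $\M_\alpha$ is proper modulo $\Aut(E,V)$, and let $S$ have weight zero. The metrics $H_t$ of Lemma \ref{lem:slope} have bounded energy and bounded curvature. By properness and (F3), there are $u_t\in\Aut(E,V)$ such that the metrics $u_t^*H_t$ are uniformly equivalent to $H_0$. Thus the isomorphisms $u_t:E\to\cE_S|_{X\times\{t\}}$ and their inverses are bounded. By Montel's theorem, a subsequence converges to an isomorphism from $(E,V)$ to the limit of $S$. So $(E,V)$ is polystable.

We turn to the converse implications. By Proposition \ref{prop:red} and Lemma \ref{lem:FS}, for every metric $H$ there is a $q\in G\cap Y_\kappa$ with
\begin{equation}\label{final}
\M_\alpha(H_q)+d_1(H_q,H)\le\M_\alpha(H)+C .
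\end{equation}
Cover $Y_\kappa$ by finitely many of the neighbourhoods in Lemma \ref{lem:exp}. If $(E,V)$ is semistable, then \eqref{exp1} and \eqref{final} bound $\M_\alpha$ below. If it is stable, then \eqref{exp1} and \eqref{exp2} give the coercivity inequality for the metrics $H_q$ with $q\in G\cap Y_\kappa$, and \eqref{final} extends it to all metrics.

Finally, let $(E,V)$ be polystable, and let $H_j$ be a sequence of bounded energy. It suffices to find a subsequence that is $d_1$-bounded modulo automorphisms. Since $\M_\alpha$ is bounded below, \eqref{final} allows us to assume that $H_j=H_{q_j}$, with $q_j\to y\in Y_\kappa$. If $y\in G$ we are done.

Otherwise apply Lemma \ref{lem:exp} at $y$. All the $T_i$ tend to infinity along the sequence, so all the weights $w_\alpha(S_i)$ vanish. Consider the disc $y_1=\dots=y_p=t$, with the other coordinates zero. It defines a test, whose weight is zero by \eqref{exp1} and Lemma \ref{lem:slope}. The limit of this test is the coherent system represented by $\Phi(y)$. By polystability it is isomorphic to $(E,V)$, so $\Phi(y)=\Phi(q)$ for some $q\in G$.

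An orbit of an algebraic action is locally closed, and the orbit map is open onto it. Since $\Phi(q_j)\to\Phi(q)$, there are $u_j\in\Aut(E,V)$ with $u_jq_j\to q$. Hence the $H_j$ are bounded modulo automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
By Theorem C(2), $\M_\alpha$ is proper modulo $\Aut(E,V)$. By Proposition \ref{prop:min} with $c=0$, it has a smooth minimizer. This minimizer solves \eqref{eq}.
\end{proof}

\section{Optimality of the range}

The next two propositions complete the proofs of Theorems C and B.

\begin{proposition}
If $\alpha<-1-1/k$, then $\M_\alpha$ is unbounded below for every coherent system with $\dim V=k$.
\end{proposition}

\begin{proof}
Let $\phi^{1},\dots,\phi^{r}$ denote the components of a section $\phi$ in a meromorphic frame of $E$. Let $f$ be a nonconstant meromorphic function on $X$. Away from finitely many points,
\[
\vartheta(\phi)=\sum_j\phi^{j}e^{(j-1)f}
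\]
defines a nowhere vanishing holomorphic section of $E^*$. It is injective on $V$, since $e^f$ is transcendental over the function field of $X$.

Choose a point where the Wronskian of $\vartheta(V)$ is nonzero. In a coordinate $z$ centred there, $V$ has a basis with $\vartheta(\phi_j)=z^{j-1}+O(z^k)$. After rescaling $z$, choose a holomorphic frame of $E$ near $\{|z|\le1\}$ whose first dual vector is $\vartheta$. We may assume that this frame is unitary for $H_0$ on the disc.

Let $H_T$ equal $H_0$ outside the disc, and $\operatorname{diag}(e^u,1,\dots,1)$ inside it, where
\[
u=(k+1)\min(T,\log|z|^{-2}).
\]
Then $\int u=O(1)$ and $\D(H_T,H_0)=\frac1{8\pi}\|\nabla u\|_{L^2}^2=\frac12(k+1)^2T$. Integrating only $e^u|\vartheta(\phi)|^2$, and only over $|z|^2<e^{-T}$, we find
\[
\LL_V(H_T,H_0)\ge\sum_{j=1}^k(k+1-j)\,T-C=\tfrac12k(k+1)\,T-C .
\]
Hence $\M_\alpha(H_T)\le\frac12(k+1)(k+1+\alpha k)\,T+C$, which tends to $-\infty$. The metrics $H_T$ are Lipschitz, and by (F1) they can be replaced by smooth ones.
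\end{proof}

The same metrics show that the constant $k/(k+1)$ in Theorem \ref{thm:MT} cannot be lowered for any coherent system.

\begin{proposition}
Let $\beta=-\alpha\ge1+1/k$, and let $d\ge\beta k$ be an integer. On the round $\PP^1$, let $E=\cO(d)$, and let $V$ be the space of polynomials of degree less than $k$ in an affine coordinate $z$. Then $(E,V)$ is $\alpha$-stable, and \eqref{eq} has no solution.
\end{proposition}

\begin{proof}
Stability follows from Proposition \ref{prop:stab}. For the second assertion we use an identity of Kazdan--Warner type \cite{KW}.

Write $dA$ for Lebesgue measure on $\C$, so that $\omega=\pi^{-1}(1+|z|^2)^{-2}dA$. We have $\tau=d-\beta k\ge0$. Suppose that $H=e^{-v}(1+|z|^2)^{-\tau}$ is a solution. Then $v-\beta k\log(1+|z|^2)$ is smooth on $\PP^1$, so $zv_z\to\beta k$ at infinity. Let $(p_i)$ be an orthonormal basis of $V$. Equation \eqref{eq} reads
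\[
\frac1\pi v_{z\bar z}=\beta b,\qquad b=\frac1\pi\sum_i|p_i|^2e^{-v}(1+|z|^2)^{-\tau-2}.
\]
Here $\int_\C b\,dA=k$ and $b=O(|z|^{-4})$. Expanding the identity $\int_\C\partial_z(zb)\,dA=0$ gives
\[
k+\sum_i\langle zp_i',p_i\rangle_{L^2}-\int_\C zv_z\,b\,dA=(\tau+2)\int_\C\frac{|z|^2}{1+|z|^2}\,b\,dA>0 .
\]
The sum is the trace of $z\,d/dz$ on $V$, which is $k(k-1)/2$. By the equation and Stokes' theorem,
\[
\beta\int_\C zv_z\,b\,dA=\frac1{2\pi}\int_\C\partial_{\bar z}(zv_z^2)\,dA=\frac{(\beta k)^2}2 .
\]
Therefore $k(k+1)>\beta k^2$, contrary to the hypothesis.
\end{proof}

\begin{remark}\label{rem}
Three examples explain the form that the correspondence takes for $\alpha<0$.

(1) \emph{Uniqueness fails.} Take $E=\cO$, $V=\C$ and $-2<\alpha<0$. Then
\[
\M_\alpha(e^u)=\frac1{8\pi}\|\nabla u\|_{L^2}^2+\alpha\Bigl(\log\int e^u-\int u\Bigr),
\]
and constants are solutions. Choose $\omega$ so that the first positive eigenvalue of the Laplacian is less than $4\pi|\alpha|$. Then constants are not local minima, so the minimizer is a different solution.

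(2) \emph{A solution does not imply semistability.} Let $-1\le\alpha<0$ and $m>1/|\alpha|$. On $\PP^1$, let $L=\cO(2m-2)$, and let $W$ be spanned by $1,z^2,\dots,z^{2m-2}$. By Theorem B, $(L,W)$ has a solution, and hence so does $(L,W)\oplus(L,W)$. The kernel $S\cong L(-1)$ of the map $L\oplus L\to L(1)$, $(p_1,p_2)\mapsto p_1+zp_2$, contains no nonzero section from $W\oplus W$. So $w_\alpha(S)=1+\alpha m<0$.

(3) \emph{Tests with $n>1$ are needed in Theorem C(3).} Let $g\ge1$ and $-2<\alpha<0$. Let $E$ be a nonsplit extension of $\cO$ by $\cO$, and let $V$ be spanned by the section defining the subbundle $\cO$. Every other line subbundle has negative degree, so all nontrivial tests with $n=1$ have positive weight. Let $\nu$ be a nonzero nilpotent endomorphism of $E$. Then $S=\{\nu\phi+t\phi:\phi\in E\}\subset E[2]$ is a nontrivial test with $(S,V_S)\cong(E,V)$, hence of weight zero. So $\M_\alpha$ is not coercive. We do not know whether the tests with $n=1$ suffice for the existence of a solution that need not minimize the energy.
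\end{remark}

\end{document}
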